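\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\def\la{{\lambda}}
\def\si{{\sigma}}
\def\ga{{\gamma}}
\def\Ga{{\Gamma}}
\def\Pic{{\rm Pic\,}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Ver{{\rm Ver}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\G{{\bf G}}
\def\T{{\cal T}}
\def\sZ{{\cal Z}}
\def\sB{{\cal B}}
\def\sO{{\cal O}}
\def\ov{\overline}

\title{Universal torsors over del Pezzo surfaces\\ via a nodal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\section*{Introduction}

The descent method of Colliot-Th\'el\`ene and Sansuc \cite{CS} transfers
arithmetic questions from a rational surface to its universal torsors.
Its success depends on knowing good equations for these torsors; see
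\cite{TZ} for a recent example. For a del Pezzo surface $X$ of degree $9-r$,
where $r=4,5,6,7$, such equations come from Lie theory. The lines on $X$
correspond to the weights of a minuscule representation $V$ of the group $G$
of type ${\rm A}_4$, ${\rm D}_5$, ${\rm E}_6$, ${\rm E}_7$, respectively.
Batyrev conjectured that a universal torsor $\T$ over $X$ can be placed inside
the cone $(G/P)_a\subset V$ of highest weight vectors. In degree 5 this goes
back to Salberger and Skorobogatov \cite{Sk}. Popov \cite{P} settled degree 4,
and Derenthal \cite{D} degrees 3 and 2, by explicit computation. Serganova and
Skorobogatov \cite{SS1} found a proof by induction on $r$, in which the
blowing-up of a point of the surface is matched with a blowing-up of the
preceding homogeneous space. The work of Zhgoon \cite{Z} and the extension to
degree 1 in \cite{SS3} follow the same plan.

In \cite{SS2} Serganova and Skorobogatov went further. They showed that for
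split $X$ the torsor $\T$ is open in the intersection of $r-3$
{\it dilatations} of $(G/P)_a$, that is, of its images under invertible
diagonal matrices (\cite{SS2}, Thm.~2.5; we use the numbering of the arXiv
version). They also embedded a non-split surface with a rational point into a
twisted torus quotient of $G/P$ (\cite{SS2}, Thm.~4.4). Both proofs rest on a
close analysis of the inductive construction of \cite{SS1}.

In this note we give a direct proof of both results, see Theorems \ref{main}
and \ref{nonsplit}. Batyrev's conjecture in these degrees is not assumed; it is
obtained along the way. There is no induction on $r$, and we need neither a
presentation of the Cox ring nor the explicit equations of $G/P$.

The idea is as follows. Put $n=r-3$, and multiply vectors of $V$ coordinatewise.
A nodal anticanonical curve on $X$ lifts to a punctured plane in $\T$. This plane
consists of the vectors $(t_0+t_1h)a$, where $a$ and $ha$ lie over the node, and
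$h$ is a regular element of the N\'eron--Severi torus. On the other hand, the
weight diagram of $V$ begins with a chain of $n$ edges, and this gives a vector
$v$ such that all the vectors $(t_0+t_1h)^nv$ lie in $(G/P)_a$. So for
$c=a^{-n}v$ the map $x\mapsto cx^n$ sends our plane to $(G/P)_a$. The curve
dominates the base of every conic bundle on $X$, and it follows that
$cx_1\cdots x_n\in(G/P)_a$ for {\it all} $x_1,\ldots,x_n\in\T$. Both theorems
are quickly deduced from this product formula.

The product formula itself is due to Serganova and Skorobogatov, who derived it,
with the uniqueness of $c$, from their construction (\cite{SS2}, Props.~3.1 and
3.2). For $r=5$ it is also visible in the Pfaffian identity of Okada used by
Sturmfels and Velasco \cite{SV}. Our contribution is to prove it first and
directly. The final dimension count in Theorem \ref{main}, and the use of
uniqueness for Galois descent, are taken from \cite{SS2}. The elimination of
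variables in Lemmas \ref{torsor} and \ref{quadrics} is in the spirit of
\cite{BP}, \S4 and \cite{D}, \S3; in particular, Derenthal noticed that the
quadrics of anticanonical weight can be avoided. Attaching a point of a torus to
a surface with a nodal anticanonical curve is a classical device, see \cite{L}
and \cite{FM}, and cuspidal cubics are used in \cite{RSS} to write down the
relations in the Cox ring. The element $hu$ in Lemma \ref{linear} is modelled on
Steinberg's regular elements \cite{St}.

Section 1 fixes the notation and embeds $\T$ into $V$. Section 2 contains two
lemmas about $G/P$. The product formula and the main theorem are proved in
Section 3, and Section 4 deals with non-split surfaces.

\section{Lines, conics and weights}

\noindent{\it The surface}\, Throughout, the field $k$ has characteristic $0$,
$\ov k$ is its algebraic closure, $4\leq r\leq 7$ and $n=r-3$. Points are
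$\ov k$-points unless we say otherwise. The classical facts recalled in this
paragraph and the next can be found in \cite{M}, Ch.~IV, \cite{BP}, \S2 and
\cite{B}, VIII.7.3.

Let $X$ be a split del Pezzo surface of degree $9-r$, obtained by blowing up
$k$-points $M_1,\ldots,M_r$ of $\PP^2$ in general position. The group $\Pic X$
has the usual basis $\ell,E_1,\ldots,E_r$, and $K$ denotes the canonical class.
We call the exceptional curves {\it lines} and identify them with their classes.
The set $\Lambda$ of lines consists of the $E_i$, the $L_{ij}=\ell-E_i-E_j$, the
classes $2\ell-E_{i_1}-\ldots-E_{i_5}$ with distinct indices, and, for $r=7$, the
classes $-K-E_i$. Two distinct lines have intersection index $0$ or $1$, unless
$r=7$ and their sum is $-K$, when the index is $2$. If $\la\cdot\la'=1$, we call
$\mu=\la+\la'$ a {\it conic class}. Then $|\mu|$ is a pencil without base points.
It has exactly $n+2$ singular members $\la_i+\la_i'$, and these are all the ways
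of writing $\mu$ as a sum of two lines.

\medskip

\noindent{\it The group}\, The differences of disjoint lines form a root system
of type ${\rm A}_4$, ${\rm D}_5$, ${\rm E}_6$ or ${\rm E}_7$, with simple roots
$$\beta_1=E_3-L_{12},\qquad \beta_i=E_i-E_{i-1}\quad(2\leq i\leq r).$$
Its Weyl group $W$ is the group of isometries of $\Pic X$ fixing $K$. Let $G$ be
the corresponding split simply connected group, and $H\subset G$ a split maximal
torus. A class $D\in\Pic X$ defines the weight $\alpha^\vee\mapsto-D\cdot\alpha$
of $H$. In this way the lines become the weights of a minuscule $G$-module
$V=\oplus_{\la\in\Lambda}\,ke_\la$ with highest weight $E_r$. A root vector
$\xi_\alpha$ sends $e_\la$ to a non-zero multiple of $e_{\la+\alpha}$ if
$\la+\alpha$ is a line, that is, if $\la\cdot\alpha=1$; otherwise it kills
$e_\la$. The torus $T\subset\GL(V)$ generated by $H$ and the scalars has
character group $\hat T=\Pic X$, and acts on $e_\la$ by $\la$. We write
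$(G/P)_a=Ge_{E_r}\cup\{0\}$.

Denote by $y_\la$ the coordinates of $y\in V$. For $A\subset V$ let
$A^\times\subset A$ be the subset where no coordinate vanishes. Coordinatewise
multiplication makes $V$ a ring, and we identify its group of units $V^\times$
with the diagonal torus $S\subset\GL(V)$.

Let $V^{\rm sf}$ be the open set of vectors with closed $H$-orbit and trivial
stabilizer in $T$. It is $S$-invariant, and by geometric invariant theory it is a
$T$-torsor over a quasi-projective variety. Recall that $Hy$ is closed if the
$H$-weights of the non-zero coordinates of $y$ generate
$\hat H\otimes{\mathbb R}$ as a convex cone.

The set $\sB=\{E_1,\ldots,E_r,L_{12}\}$ is a basis of $\Pic X$. All lines can be
reached from it by means of conics, in the following sense.

\begin{lem}\label{lines}
{\rm (i)} The lines can be ordered, starting with $\sB\cup\{L_{13},L_{23}\}$, so
that for each subsequent line $\la$ some $\la+E_i$ is a conic class whose pencil
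has two singular members made of lines preceding $\la$.

{\rm (ii)} Let $\sB\subset\Sigma\subset\Lambda$. Suppose that for any
$\la,\la'\in\Sigma$ with $\la\cdot\la'=1$ the set $\Sigma$ contains the components
of all singular members of $|\la+\la'|$. Then $\Sigma=\Lambda$.
\end{lem}
{\em Proof} (i) Take first the $L_{1j}$ and $L_{2j}$ with $j\geq 4$, and then the
$L_{ij}$ with $3\leq i<j$. In $\Pic X$ we have
\begin{align*}
L_{1j}+E_j&=L_{12}+E_2=L_{13}+E_3,\\
L_{2j}+E_j&=L_{12}+E_1=L_{23}+E_3,\\
L_{ij}+E_j&=L_{1i}+E_1=L_{2i}+E_2.
\end{align*}
Next take the lines with $\la\cdot\ell=2$. Up to renumbering,
$\la=2\ell-E_1-\ldots-E_5$, and $\la+E_5=L_{12}+L_{34}=L_{13}+L_{24}$. Finally,
if $r=7$ and, say, $\la=-K-E_1$, then $\la+E_2=L_{1j}+(-K-L_{2j})$ for $j=3,4$.

(ii) Since $L_{13}+E_3=L_{12}+E_2$ and $L_{23}+E_3=L_{12}+E_1$, the set $\Sigma$
contains $L_{13}$ and $L_{23}$. Now apply (i). QED

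\medskip

\noindent{\it The torsor}\, Let $\T\to X$ be a universal torsor: a $T$-torsor on
which the regular functions of weight $D$ are the sections of $\sO(D)$, for every
$D\in\Pic X$. For each line $\la$ choose a non-zero function $s_\la$ of weight
$\la$. Its divisor is the inverse image of $\la$, with multiplicity $1$. Together
these functions give a $T$-equivariant morphism $s:\T\to V$.

Let $\mu$ be a conic class. A {\it quadric of weight $\mu$} is a form
\begin{equation}
Q(y)=\sum_{i=1}^{n+2}q_i\,y_{\la_i}y_{\la_i'}. \label{Q}
\end{equation}
The functions $f_i=s_{\la_i}s_{\la_i'}$ are pairwise non-proportional elements of
the $2$-dimensional space ${\rm H}^0(X,\sO(\mu))$. Hence the quadrics of weight
$\mu$ vanishing on $s(\T)$ form a space $I_\mu$ of dimension $n$, and modulo
$I_\mu$ each monomial in (\ref{Q}) is a linear combination of any two others. Let
$A\subset V$ be the closed subscheme defined by the spaces $I_\mu$ for all conic
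classes $\mu$.

\begin{lem}\label{torsor}
The morphism $s$ is an open embedding of $\T$ into $A$. Its image contains
$A^\times$, and is a closed subset of $V^{\rm sf}$.
\end{lem}
{\em Proof} Let $A^\circ\subset A$ be given by $y_{E_1}\cdots y_{E_r}\neq0$, and
let $\T^\circ=s^{-1}(A^\circ)$. Consider the morphism
$\pi:A^\circ\to\G_m^r\times\A^3$ given by $y_{E_1},\ldots,y_{E_r}$ and the three
products $y_{L_{ij}}y_{E_i}y_{E_j}$, $1\leq i<j\leq3$. By Lemma \ref{lines} (i)
the equations of $A$ successively express all coordinates on $A^\circ$ as regular
functions of these, so $\pi$ is a closed embedding.

On $\T$ the three products form a basis of ${\rm H}^0(X,\sO(\ell))$. Let
$C\subset\A^3$ be the cone over $\{M_1,\ldots,M_r\}$ in these coordinates. Then
$\pi s:\T^\circ\to\G_m^r\times(\A^3\setminus C)$ is a morphism of $T$-torsors over
$\PP^2\setminus\{M_1,\ldots,M_r\}$, hence an isomorphism. It follows that $\pi$ is
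an isomorphism and that $\T^\circ\to A^\circ$ is an open embedding. For any
$i\neq j$ the function $y_{L_{ij}}y_{E_i}y_{E_j}$ is a linear form on $\A^3$
vanishing at $M_i$ and $M_j$, since this holds on the dense subset $\T^\circ$.
Thus $\pi(A^\times)$ does not meet $\G_m^r\times C$, so that
$A^\times\subset s(\T)$.

This applies to any contraction $X\to\PP^2$. To see that $s$ is an open embedding
it remains to find, for each $p\in X$, a contraction whose exceptional curves
avoid $p$. Suppose that $p\in E_1$. The $r-1\geq3$ lines $L_{1i}$ are disjoint, so
two of them, say $L_{12}$ and $L_{13}$, avoid $p$. Then we contract
$L_{12},L_{13},L_{23},E_4,\ldots,E_r$.

In particular, $T$ acts freely on $s(\T)$. For $y\in s(\T)$ every conic class is a
sum of two lines $\la,\la'$ with $y_\la y_{\la'}\neq0$, because the $f_i$ have no
common zero. The images of the conic classes in the irreducible $W$-module
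$\hat H\otimes{\mathbb R}$ form a non-zero $W$-invariant set. So they span this
space and add up to $0$, and therefore generate it as a convex cone. Hence
$s(\T)\subset V^{\rm sf}$. This subset is closed, being the inverse image of the
image of the projective surface $X$ in $V^{\rm sf}/T$. QED

\medskip

From now on we identify $\T$ with $s(\T)$. A different choice of the $s_\la$
replaces $\T$ by its dilatation by an element of $S(k)$. The image $X^\times$ of
$\T^\times$ in $X$ is the complement to the lines.

\medskip

\noindent{\it Remark} The setting of \cite{SS2} allows any closed $T$-invariant
subvariety of $V^{\rm sf}$ with quotient $X$ whose coordinate hyperplane sections
are the inverse images of the lines, with multiplicity $1$. This is no more
general. Indeed, the type of such a torsor is an automorphism of $\hat T=\Pic X$
permuting the lines. It preserves intersection indices, since $\la+\la'$ is a sum
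of two lines in $1$, $r-1$ or $28$ ways according as $\la\cdot\la'=0$, $1$ or $2$.
So it lies in $W$, and becomes the identity for a suitable contraction
$X\to\PP^2$. The coordinates are then a choice of the $s_\la$.

\section{Quadrics and linear subspaces of $G/P$}

In this section we work over $\ov k$. By a {\it conic equation} of $(G/P)_a$ we
mean a quadric (\ref{Q}), whose weight is a conic class, vanishing on $(G/P)_a$.

\begin{lem}\label{quadrics}
{\rm (i)} If $\la\cdot\la'=1$, then $y_\la y_{\la'}$ has a non-zero coefficient in
some conic equation of $(G/P)_a$.

{\rm (ii)} A point of $V^\times$ satisfying all conic equations lies in $(G/P)_a$.
\end{lem}
{\em Proof} Fix a line $\la$, and let $V_m$ be spanned by the $e_\kappa$ with
$\kappa\cdot\la=m-1$. Let $\mathfrak n$ be spanned by the $\xi_\alpha$ with
$\la\cdot\alpha=1$. Then ${\mathfrak n}V_m\subset V_{m+1}$, and
$\xi\mapsto\xi e_\la$ is an isomorphism ${\mathfrak n}\to V_1$. The points
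\begin{equation}
y=t\exp(\xi)e_\la,\qquad t\in\ov k^*,\ \xi\in{\mathfrak n}, \label{cell}
\end{equation}
form a dense subset of $(G/P)_a$, the cone over a big cell. Such a point has
$y_\la=t$, and its component in $V_1$ is $t\xi e_\la$. If $\la\cdot\la'=1$, then
$y_\la y_{\la'}$ is the $\la'$-coordinate of $\frac12(t\xi)^2e_\la$, which is a
quadratic form of weight $\la+\la'$ in this component. This proves (i).

Let $z\in V^\times$ satisfy the conic equations, and let $y$ be the point
(\ref{cell}) with the same components in $V_0$ and $V_1$. By the equations just
constructed, $y$ and $z$ have the same component in $V_2$. If $r\leq6$, then
$y=z$. If $r=7$, there remains one coordinate, that of $\kappa=-K-\la$. Choose a
line $\kappa'$ with $\kappa\cdot\kappa'=1$. Since $y_{\kappa'}=z_{\kappa'}\neq0$,
a conic equation involving $y_\kappa y_{\kappa'}$ gives $y_\kappa=z_\kappa$. QED

\begin{lem}\label{linear}
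Let $h\in T$ be such that $\alpha(h)\neq1$ for all roots $\alpha$. There is a
vector $v\in V$, with $v_\la\neq0$ for all $\la\in\sB$, such that the linear span
of $v,hv,\ldots,h^nv$ is contained in $(G/P)_a$.
\end{lem}
{\em Proof} Draw an arrow labelled $i$ from a line $\la$ to $\la-\beta_i$ whenever
the latter is a line, that is, when $\la\cdot\beta_i=-1$. The diagram
\begin{equation}
\begin{array}{ccccccccccc}
E_r&\stackrel{r}{\longrightarrow}&\cdots&\stackrel{5}{\longrightarrow}&E_4&
\stackrel{4}{\longrightarrow}&E_3&\stackrel{3}{\longrightarrow}&E_2&
\stackrel{2}{\longrightarrow}&E_1\\
&&&&&&\big\downarrow\rlap{$\scriptstyle 1$}&&&&\\
&&&&&&L_{12}&&&&
\end{array} \label{tree}
\end{equation}
shows all the arrows that end in $\sB$, and all those that start at
$E_3,\ldots,E_r$. Let $U^-\subset G$ be the unipotent group generated by the
negative root subgroups, and put
$$u=u_r\cdots u_2u_1\in U^-,\qquad u_i=\exp(\xi_{-\beta_i})=1+\xi_{-\beta_i}.$$
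In the solvable group $TU^-$ the semisimple part of $hu$ is conjugate to $h$ by an
element of $U^-$ (\cite{Bo}, Thm.~10.6). The centralizer of $h$ in $U^-$ is
trivial by assumption, so $hu$ is semisimple. Thus $m(hu)m^{-1}=h$ for some
$m\in U^-$. We set $v=me_{E_r}$.

The labels decrease along the paths in (\ref{tree}), whereas the factors of $u$
are applied in increasing order. Hence for $i\geq4$ the vector $hu\,e_{E_i}$ is a
linear combination of $e_{E_i}$ and $e_{E_{i-1}}$. So for $j\leq n=r-3$ the vector
$(hu)^je_{E_r}$ lies in the span $F$ of $e_{E_1},\ldots,e_{E_r}$, and therefore
$h^jv\in mF$. But $F$ is the standard representation of the subgroup
$\SL(r)\subset G$ with simple roots $\beta_2,\ldots,\beta_r$, which is transitive
on $F\setminus\{0\}$. Thus $F$ and $mF$ are contained in $(G/P)_a$.

Now take one of the two maximal paths in (\ref{tree}). No arrow enters it from
outside, so the $e_\la$ with $\la$ not on this path span a $TU^-$-submodule of
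$V$. On the quotient, $hu$ acts by a bidiagonal matrix with non-zero entries next
to the diagonal, so that $e_{E_r}$ is a cyclic vector for $hu$. Hence the image of
$v$ is a cyclic vector for the diagonal matrix $h$. This forces $v_\la\neq0$ for
all $\la$ on the path, and the two paths cover $\sB$. QED

\section{Equations in the split case}

We begin with the geometric source of the element $h$.

\begin{lem}\label{plane}
There exist $a\in\T^\times$ and $h\in T$ such that $\alpha(h)\neq1$ for all roots
$\alpha$, and $(t_0+t_1h)a\in\T$ for all $(t_0,t_1)\neq(0,0)$.
\end{lem}
{\em Proof} We work over $\ov k$. Blowing up $7-r$ general points of $X$ we obtain
a del Pezzo surface $X'$ of degree $2$. It is a double cover of $\PP^2$ branched
in a smooth quartic. In characteristic $0$ a general tangent to the quartic meets
it in two further distinct points, so its inverse image in $X'$ is an integral
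rational anticanonical curve with a node. The normalization of this curve gives a
morphism $\nu:\PP^1\to X$ with $\nu(0)=\nu(\infty)$. Every line $\la$ of $X$ pulls
back to a line of $X'$, hence $\nu^*\la$ is a single point with multiplicity $1$.
In particular, $\nu(0)\in X^\times$.

Since $\Pic(\A^2\setminus\{0\})=0$, we can lift $\nu$ to a morphism
$\psi:\A^2\setminus\{0\}\to\T$. Each coordinate of $\psi$ is a polynomial whose
divisor is a line through the origin, that is, a linear form. So
$\psi(t_0,t_1)=t_0a+t_1b$. The points $a,b\in\T^\times$ lie over the same point of
$X$, hence $b=ha$ for some $h\in T$. The point $\nu^*\la$ is given by
$t_0+\la(h)t_1=0$. Thus $\la(h)\neq\la'(h)$ if $\la$ and $\la'$ are disjoint, and
every root is a difference of two such lines. QED

\begin{prop}\label{product}
There exists $c\in S(k)$ such that
\begin{equation}
c\,x_1\cdots x_n\in(G/P)_a\quad\text{for all}\quad x_1,\ldots,x_n\in\T. \label{prod}
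\end{equation}
The points of $S$ with this property form one coset of $T$. Moreover, all $n+2$
coefficients of a non-zero conic equation of $(G/P)_a$ are non-zero.
\end{prop}
{\em Proof} For a conic class $\mu$ we view $f_1,\ldots,f_{n+2}$ as pairwise
non-proportional linear forms in the two variables $f_1,f_2$. By the Vandermonde
determinant any $n+1$ of their $n$-th powers are a basis of the binary forms of
degree $n$. So up to a scalar there is exactly one relation
$\sum\rho_if_i^n=0$, and all the $\rho_i$ are non-zero. Polarizing it we get
\begin{equation}
\sum_i\rho_i\,f_i(x_1)\cdots f_i(x_n)=0. \label{polar}
\end{equation}
For a quadric (\ref{Q}), a vector $c\in V$ and $x_1,\ldots,x_n\in\T$ we have
\begin{equation}
Q(c\,x_1\cdots x_n)=\sum_i q_i\,c_{\la_i}c_{\la_i'}\,f_i(x_1)\cdots f_i(x_n).
\label{eval}
\end{equation}
Consider the following condition on $c$:
\begin{itemize}
\item[$(*)$] for every conic equation $Q$ of $(G/P)_a$ the vector
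$(q_i\,c_{\la_i}c_{\la_i'})_i$ is a multiple of the vector $(\rho_i)_i$ attached
to the weight of $Q$.
\end{itemize}
For $c\in S$ it is equivalent to (\ref{prod}). Indeed, (\ref{prod}) with
$x_1=\ldots=x_n$ gives $(*)$. Conversely, $(*)$ gives (\ref{prod}) for
$x_j\in\T^\times$ by (\ref{polar}), (\ref{eval}) and Lemma \ref{quadrics} (ii),
and then for all $x_j\in\T$ by density.

Take $a$ and $h$ from Lemma \ref{plane}, then $v$ from Lemma \ref{linear}, and put
$c=a^{-n}v\in V$. For $x=(t_0+t_1h)a$ we have
$$c\,x^n=(t_0+t_1h)^nv\in(G/P)_a.$$
Hence, for any conic equation $Q$, the binary form
$\sum q_ic_{\la_i}c_{\la_i'}f_i^n$ vanishes at all these points $x$. The ratio
$f_1(x)/f_2(x)$ is not constant, because $f_1(x)$ and $f_2(x)$ are quadratic forms
in $t_0,t_1$ without a common zero in $\PP^1$. So our binary form is zero, and $c$
satisfies $(*)$.

Let us check that $c\in S$. The set $\Sigma=\{\la\,|\,c_\la\neq0\}$ contains $\sB$.
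If $\la,\la'\in\Sigma$ and $\la\cdot\la'=1$, apply $(*)$ to an equation given by
Lemma \ref{quadrics} (i). We obtain a non-zero multiple of $(\rho_i)$, so all the
$\la_i,\la_i'$ are in $\Sigma$. By Lemma \ref{lines} (ii), $\Sigma=\Lambda$. This
proves (\ref{prod}) with $c\in S(\ov k)$. The last claim of the proposition now
follows from $(*)$.

Property (\ref{prod}) depends only on the coset $cT$. Since $\sB$ is a basis of
$\hat T$, each coset has a unique representative with $c_\la=1$ for all
$\la\in\sB$. Let $c$ and $\tilde c$ be two such representatives satisfying $(*)$.
For every conic class the ratio
$\tilde c_{\la_i}\tilde c_{\la_i'}/c_{\la_i}c_{\la_i'}$ is independent of $i$.
Thus Lemma \ref{lines} (ii) applies to $\{\la\,|\,c_\la=\tilde c_\la\}$ and gives
$c=\tilde c$. Being unique, this representative is Galois invariant, so it lies in
$S(k)$. QED

\medskip

Let $\sZ=\{z\in S\,|\,z\T\subset(G/P)_a\}$. For a conic class $\mu$ and $z\in V$
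write $\Ver_\mu(z)=(z_{\la_i}z_{\la_i'})_{1\leq i\leq n+2}$. The next definition
is that of \cite{SS2}.

\begin{defi}
We say that $z_0,\ldots,z_{r-4}\in\sZ$ are in general position if their images
under $\Ver_\mu$ are linearly independent for each conic class $\mu$.
\end{defi}

\begin{theo}\label{main}
Let $X$ be a split del Pezzo surface of degree $9-r$, where $4\leq r\leq7$, and
let $\T\subset V^{\rm sf}$ be a universal torsor over $X$ embedded as in
Section~$1$.

{\rm (i)} The set $\sZ(k)$ is not empty, and any $z_0\in\sZ(k)$ can be completed
to $r-3$ points $z_0,\ldots,z_{r-4}\in\sZ(k)$ in general position. In particular,
after rescaling the $s_\la$ we have $\T\subset(G/P)_a$ and can take $z_0=1$.

{\rm (ii)} For any $z_0,\ldots,z_{r-4}\in\sZ(k)$ in general position, $\T$ is an
open subscheme of $\bigcap_{j=0}^{r-4}z_j^{-1}(G/P)_a$, and
$$\T^\times=\bigcap_{z\in\sZ(\ov k)}z^{-1}(G/P)_a^\times
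=\bigcap_{j=0}^{r-4}z_j^{-1}(G/P)_a^\times.$$
\end{theo}
{\em Proof} (i) By Proposition \ref{product} we have $cx^{n-1}\in\sZ$ for all
$x\in\T^\times$. The coordinates of $\Ver_\mu(cx^{n-1})$ are non-zero constant
multiples of the functions $f_i(x)^{n-1}$, which span the $n$-dimensional space of
binary forms of degree $n-1$. So, as $x$ varies, these vectors span a space of
dimension $n$. Suppose that $z_0,\ldots,z_{j-1}$ have been chosen, where $j<n$.
The condition that $\Ver_\mu(cx^{n-1})$ is outside the span of
$\Ver_\mu(z_0),\ldots,\Ver_\mu(z_{j-1})$ for every $\mu$ then defines a dense open
subset of $\T^\times$. This subset has a $k$-point $x$, since $\T$ is
$k$-rational. Put $z_j=cx^{n-1}$.

(ii) Let $Q$ be a non-zero conic equation of weight $\mu$. The $n$ quadrics
$Q(z_jy)$ vanish on $\T$. They are linearly independent, because so are the
vectors $\Ver_\mu(z_j)$, and no coefficient of $Q$ is zero. Hence they span
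$I_\mu$, and we have inclusions of schemes
$$\T\ \subset\ \bigcap_{z\in\sZ(\ov k)}z^{-1}(G/P)_a\ \subset\
\bigcap_{j=0}^{r-4}z_j^{-1}(G/P)_a\ \subset\ A.$$
By Lemma \ref{torsor}, $\T$ is open in $A$ and $\T^\times=A^\times$. QED

\medskip

\noindent{\it Remark} The dilatations can be chosen geometrically. A binary form
of degree $n-1$ is determined by its values at $n$ pairwise non-proportional
vectors. Hence one can take $z_j=cx_j^{r-4}$ for any
$x_0,\ldots,x_{r-4}\in\T^\times(k)$ such that no two of their images in $X$ lie on
the same member of a conic pencil.

\section{The non-split case}

Now let $X$ be any del Pezzo surface of degree $9-r$ over $k$, and let
$\Ga={\rm Gal}(\ov k/k)$. We apply the previous sections to
$\ov X=X\times_k\ov k$, obtaining a torsor $\ov\T\subset V\otimes\ov k$. The
groups $G$, $T$, $S$ and the module $V$ keep their split $k$-structures. The
action of $\Ga$ on $\Pic\ov X$ is a homomorphism $\si:\Ga\to W$.

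Put $(G/P)_a^{\rm sf}=(G/P)_a\cap V^{\rm sf}$ and $Y=(G/P)_a^{\rm sf}/T$. The open
subset $Y^\times=(G/P)_a^\times/T$ lies in the torus $R=S/T$. The normalizer $N$
of $H$ in $G$ acts on $V$ by monomial matrices, so $W=N/H$ acts on the varieties
$Y$ and $R$. An element $w$ acts on $R$ by $y\mapsto d_w\,w_*(y)$, where
$d_w\in R$, and $w_*$ is the group automorphism induced by
$e_\la\mapsto e_{w\la}$. Let $Y_\si$ be the twist of $Y$ by $\si$: it has the same
$\ov k$-points as $Y$, with $\ga\in\Ga$ acting by $y\mapsto\si(\ga)({}^\ga y)$.

By a theorem of Gille (\cite{G}, Thm.~5.1 (b)) and Raghunathan (\cite{R},
Thm.~1.1) there is an element $g\in G(\ov k)$ such that $g^{-1}\cdot{}^\ga g$ lies
in $N(\ov k)$ and maps to $\si(\ga)$, for all $\ga\in\Ga$. Hence the torus
$T_\si=gTg^{-1}$ and the open subset $U_\si=g\,(G/P)_a^{\rm sf}$ of $(G/P)_a$ are
defined over $k$. The identity
$g^{-1}\cdot{}^\ga y=(g^{-1}\cdot{}^\ga g)\cdot{}^\ga(g^{-1}y)$ shows that
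$y\mapsto g^{-1}y$ induces a $k$-morphism $U_\si\to Y_\si$, which is a torsor
under $T_\si$. This is the torsor considered in \cite{SS2}, \S4.

Let $\phi:\ov X^\times\to R$ be induced by the inclusion $\ov\T^\times\subset S$.
By Proposition \ref{product} there is a unique $c\in R(\ov k)$ such that
$$\Phi(p_1,\ldots,p_n)=c\,\phi(p_1)\cdots\phi(p_n)$$
lies in $Y^\times$ for all $p_1,\ldots,p_n\in\ov X^\times$.

\begin{lem}\label{descent}
The symmetric morphism $\Phi:(X^\times)^n\to Y_\si$ is defined over $k$.
\end{lem}
{\em Proof} A character of $R$ is a principal divisor $D$ supported on the lines,
and its composition with $\phi$ is a function with divisor $D$. This property
determines $\phi$ up to translation. Let $\ga\in\Ga$ and $w=\si(\ga)$. Since $\ga$
and $w$ permute the lines in the same way, the morphism
$w_*\circ{}^\ga\phi$ also has this property. Hence there is a $b\in R(\ov k)$ such
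that $w_*\big({}^\ga(\phi(p))\big)=b\,\phi({}^\ga p)$ for all $p$. It follows that
$$w\big({}^\ga(\Phi(p_1,\ldots,p_n))\big)
=c'\,\phi({}^\ga p_1)\cdots\phi({}^\ga p_n),
\qquad c'=d_w\,w_*({}^\ga c)\,b^n.$$
The left hand side always lies in $Y^\times$. So $c'=c$ by uniqueness, and the
right hand side is $\Phi({}^\ga p_1,\ldots,{}^\ga p_n)$. QED

\begin{theo}\label{nonsplit}
Let $X$ be a del Pezzo surface of degree $9-r$ over $k$, where $4\leq r\leq7$, and
suppose that $X(k)\neq\emptyset$. Then $X$ has a closed embedding into $Y_\si$
under which the coordinate divisors $y_\la=0$, whose union is
$Y_\si\setminus Y_\si^\times$, cut out the lines with multiplicity $1$. The
pull-back of $U_\si\to Y_\si$ to $X$ is a universal torsor, and its type is the
identification $\hat T_\si=\Pic\ov X$.
\end{theo}
{\em Proof} We first find a Galois invariant effective $0$-cycle
$p_1+\ldots+p_{r-4}$ on $\ov X^\times$. For $r=4$ there is nothing to do. For
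$r=5$ we use that a del Pezzo surface of degree $4$ with a $k$-point is
$k$-unirational (\cite{M}, \S\S29--30), so that $X^\times(k)\neq\emptyset$. For
$r=6$ or $7$ take $p\in X(k)$. A general anticanonical $k$-curve through $p$ is
smooth of genus $1$: it is a non-tangent plane section of a cubic surface, or the
inverse image of a line transversal to the branch quartic. On this curve the
linear system $|(r-4)p|$ has degree at least $2$, hence no base points. As $k$ is
infinite, it has a member over $k$ that avoids the lines.

Let $z\in S(\ov k)$ be a lifting of $c\,\phi(p_1)\cdots\phi(p_{r-4})$. By
Proposition \ref{product} and Lemma \ref{torsor}, $z\ov\T$ is a closed subvariety
of $(G/P)_a^{\rm sf}$. Dividing by $T$ we obtain a closed embedding of $\ov X$
into $Y\times_k\ov k$. On $\ov X^\times$ it is given by
$q\mapsto\Phi(p_1,\ldots,p_{r-4},q)$, so by Lemma \ref{descent} it descends to a
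closed embedding $X\to Y_\si$. The other assertions can be verified over $\ov k$.
There the pull-back of $U_\si$ is identified with the universal torsor $z\ov\T$,
on which $y_\la$ is a non-zero multiple of $s_\la$. QED

\medskip

\noindent{\it Remark} The rational point served only to produce an effective
$0$-cycle of degree $r-4$ on $X^\times$. The proof in \cite{SS2} starts from a
$k$-point of $X^\times$. In degree $2$ the usual way to get such a point from an
arbitrary $k$-point is through unirationality, which is a delicate matter, see
\cite{STV} and \cite{Gao}. Working with a $0$-cycle avoids this question.

\end{document}
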